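\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf\boldmath #1}\par\nopagebreak\smallskip}
\newcommand{\parthead}[1]{\par\bigskip\begin{center}\bf #1\end{center}\nopagebreak}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1}\ \ {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Lipschitz minimality of Riemannian submersions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

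\bigskip
\centerline{\bf Abstract}
\smallskip

We prove that every Riemannian submersion between closed manifolds minimizes the Lipschitz constant in its homotopy class. DeTurck, Gluck and Storm showed this for the Hopf fibrations. They suggested that it should hold, together with uniqueness up to isometries, for Riemannian submersions of compact homogeneous spaces. For minimality, no homogeneity is needed.

Uniqueness depends on the size of the fibres. We prove it for the projection $G\to G/K$ of a compact simply connected Lie group with a bi-invariant metric, whenever $K$ lies in a symmetric subgroup. It survives when the fibres are shortened, and fails as soon as they are lengthened. We also prove it for every Riemannian submersion with connected minimal fibres, once these have been made short enough.

\parthead{Introduction and statement of results.}

The map $S^3\to S^2(1/2)$ discovered by Hopf [1931] is the model example of a {\it Riemannian submersion}: a smooth map $p\colon M\to N$ whose differential carries each {\it horizontal space} $(\ker dp)^\perp$ isometrically onto a tangent space of $N$. One would like to say that such a map is the best one in its homotopy class. Energy cannot express this in general, since its infimum in every class is zero when $M$ is 2-connected (White [1986]).

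DeTurck, Gluck and Storm [2013] used instead the Lipschitz constant,
$$\Lip f=\sup_{x\ne x'}\frac{d(f(x),f(x'))}{d(x,x')},$$
which equals 1 for a Riemannian submersion. They proved that the Hopf projections of round spheres, and the Stiefel projection $V_2\R^4\to G_2\R^4$, minimize it in their homotopy classes. They also proved that any other minimizer is {\it isometric} to the given projection, that is, differs from it by isometries of domain and range. They proposed that the same should be true of Riemannian submersions of compact homogeneous spaces in general. Wen [2014] confirmed this for the multiplication maps of $S^1$, $S^3$ and $S^7$. All of these proofs rest on the geometry of round spheres.

Our first theorem settles the question of minimality. Throughout, $M$ and $N$ are closed connected Riemannian manifolds of positive dimension.

\result{Theorem A.}{Let $p\colon M\to N$ be any Riemannian submersion. Then every continuous map homotopic to $p$ has Lipschitz constant at least $1$.}

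Nothing is assumed about curvature, symmetry or topology. The following are therefore Lipschitz constant minimizers.
\begin{enumerate}
\item[(1)] All homogeneous fibrations $G/H\to G/K$ with $G$ compact, for any metrics which make them Riemannian submersions. These include the Stiefel projections $V_k\R^n\to G_k\R^n$.
\item[(2)] The quotient maps of free isometric actions of compact groups, and so all biquotient projections and all principal bundles with connection metrics.
\item[(3)] The multiplication $G\times G\to G$ of any compact connected Lie group with a bi-invariant metric. This is a Riemannian submersion up to scale, with Lipschitz constant $\sqrt2$.
\end{enumerate}

Theorem B concerns uniqueness, and takes most of the work.

Let $G$ be a compact simply connected Lie group with a bi-invariant metric. Give each quotient $G/K$ the {\it normal} metric, for which $G\to G/K$ is a Riemannian submersion. We call a closed connected subgroup $L$ {\it symmetric} if the orthogonal complement $\fm$ of its Lie algebra $\fl$ satisfies $[\fm,\fm]=\fl$. Then $G/L$ is a symmetric space. When $G$ is simple, these subgroups are the fixed groups of the involutions of $G$.

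\result{Theorem B.}{Let $H\subset K$ be closed subgroups of $G$, and suppose that the identity component of $K$ lies in a symmetric subgroup. If $f\colon G/H\to G/K$ is homotopic to the natural projection and $\Lip f\le1$, then there is an isometry $\Psi$ of $G$ such that
$$f(xH)=\Psi(x)K\qquad\text{for all }x\in G.$$
In particular $f$ is a Riemannian submersion, and the projection $G\to G/K$ is the unique minimizer in its homotopy class up to isometries.}

We will deduce uniqueness up to isometries for each of the following maps.
\begin{enumerate}
\item[(1)] The bundle projections $SO(n+1)\to S^{n}$, $SU(n)\to S^{2n-1}$ and $Sp(n)\to S^{4n-1}$, for $n\ge2$, with the standard metrics on the groups.
\item[(2)] The projections of $G$ onto its symmetric spaces $G/L$ and, for simple $G$, onto all its flag manifolds.
\item[(3)] The multiplication of every compact simply connected Lie group. The case of $S^3$ is due to Wen.
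\item[(4)] The Stiefel projections $V_2\R^n\to G_2\R^n$ onto the oriented Grassmannians, for $n\ge5$, with their normal metrics.
\end{enumerate}

Theorem C gives uniqueness without symmetry. For a Riemannian submersion $p\colon M\to N$, let $M_t$ denote $M$ with vertical lengths multiplied by $t$, the horizontal spaces and horizontal lengths being unchanged. Then $p\colon M_t\to N$ is again a Riemannian submersion.

\result{Theorem C.}{Suppose that the fibres of $p$ are connected minimal submanifolds. Then for all sufficiently small $t>0$, every map $f\colon M_t\to N$ homotopic to $p$ with $\Lip f\le1$ is the composition of $p$ with an isometry of $N$.}

Without a hypothesis on the fibres this is false, as we will see by a variant of an example of Wen [2014]. His example shows that uniqueness can fail on an inhomogeneous torus. Our last theorem shows that it can fail for homogeneous spaces too, and finds the exact point at which it does.

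\result{Theorem D.}{Let $K$ be a closed connected subgroup of positive dimension in a symmetric subgroup of $G$. The projection $G_t\to G/K$ is the unique minimizer in its homotopy class, up to isometries, if and only if $t\le1$.}

Thus the proposal of DeTurck, Gluck and Storm is always correct about minimality, but its uniqueness clause needs a restriction on the metric, already for the Berger spheres over $S^2$.

\medskip
\noindent{\bf\itshape Limits of the results.}
\begin{itemize}
\item We do not know whether Theorem B holds when $K$ lies in no symmetric subgroup, as for $G_2\to S^6$. Theorems A and C do apply there.
\item Theorem B is about normal metrics. It does not replace the uniqueness theorems of DeTurck, Gluck and Storm for round spheres of dimension greater than 3, or for their metric on $V_2\R^4$.
\end{itemize}

\head{Related work and sources of the ideas.}

The iteration behind Theorem A is the one that produces a coincidence point of a metrically covering map and a contraction (Arutyunov [2007]). It also recalls Shub's [1969] conjugacies between expanding maps. What we add is to start it from a homotopy, so that it runs continuously from all points at once.

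The use of loop space homology to bound Lipschitz constants goes back to Gromov [1978]. For Theorem B we use it in an equality case, with the cycles of Bott and Samelson [1958]. We then have to identify a Riemannian submersion defined on a Lie group. Such submersions need not be coset fibrations (Kerin and Shankar [2012]). Those with totally geodesic fibres were studied by Ranjan [1986] and Speran\c ca [2017], and our use of roots to decide between left and right cosets is in the spirit of their work, although we do not rely on it.

For a different measure of optimality, Wang and Zhang [2026] have recently proved Rivi\`ere's conjecture that the Hopf map $S^3\to S^2$ minimizes the conformally invariant 3-energy in its homotopy class.

\parthead{PART I. PROOF OF THEOREM A.}

\head{Plan of the proof.}

Suppose that $f$ is homotopic to $p$ and that $\Lip f=\kappa<1$. We will deform all of $M$ into the set where $f$ and $p$ agree. A closed manifold cannot be deformed into a proper subset of itself, and this will be the contradiction.

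We may assume that $f$ is smooth. Indeed, embedding $N$ isometrically in a Euclidean space, mollifying $f$ and projecting back to $N$ keeps the homotopy class and raises the Lipschitz constant by as little as we like. Choose a smooth homotopy $h_t$ from $h_0=p$ to $h_1=f$.

\head{Step 1. Lifting the homotopy again and again.}

Since $M$ is compact, a smooth path in $N$ has a unique horizontal lift starting at any point over its initial point. The lift has the same speed as the path, and depends smoothly on parameters.

For $0\le t\le1$, let $t\mapsto\Phi_t(x)$ be the horizontal lift of $t\mapsto h_t(x)$ which starts at $x$. Then $\Phi_0$ is the identity of $M$, and $p\,\Phi_1=f\,\Phi_0$.

Suppose that $\Phi_t$ has been defined for $t\le k$, where $k\ge1$ is an integer, and that $p\,\Phi_k=f\,\Phi_{k-1}$. The path
$$t\mapsto f(\Phi_{t-1}(x)),\qquad k\le t\le k+1,$$
starts at $p(\Phi_k(x))$. Let $t\mapsto\Phi_t(x)$ be its horizontal lift starting at $\Phi_k(x)$. By induction we get a continuous family of maps $\Phi_t\colon M\to M$, smooth over each interval $[k,k+1]$, such that
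\begin{equation}\label{shift}
p\,\Phi_{t+1}=f\,\Phi_t\qquad\text{for all }t\ge0.
\end{equation}

\head{Step 2. Passing to the limit.}

The paths $t\mapsto\Phi_t(x)$ are horizontal, so (\ref{shift}) gives $|\partial_t\Phi_{t+1}|\le\kappa\,|\partial_t\Phi_t|$. Hence $|\partial_t\Phi_t|\le C\kappa^k$ on $M\times[k,k+1]$, where $C=\max|\partial_th_t|$.

It follows that $\Phi_t$ converges uniformly, as $t\to\infty$, to a continuous map $\Phi_\infty$ homotopic to the identity. This map has degree one mod 2, and so is onto. But (\ref{shift}) gives $p\,\Phi_\infty=f\,\Phi_\infty$. Therefore $f=p$, which is impossible because $\Lip p=1$. Theorem A is proved.

\medskip
\noindent{\bf Comment.} The same argument applies to any smooth submersion $p\colon M\to N$. It shows that the Lipschitz constant of every map homotopic to $p$ is at least the smallest factor by which $dp$ stretches a horizontal vector.

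\parthead{PART II. PROOF OF THEOREM B FOR MAPS FROM A GROUP\\ TO A SYMMETRIC SPACE.}

Let $L$ be a symmetric subgroup, let $B=G/L$ with base point $o=eL$, and let $q\colon G\to B$ be the projection. Call an isometry of $G$ {\it standard} if it is a composition of translations, isometric automorphisms, and inversions in simple factors.

In this Part, $f\colon G\to B$ is homotopic to $q$ and $\Lip f\le1$. We will show that $f=q\,\Psi$ for a standard isometry $\Psi$. Composing $f$ with translations of $G$ or of $B$ affects neither the hypotheses nor the conclusion.

\head{Symmetric spaces.}

The facts collected here can be found in Helgason [1978].

We identify $T_xG$ with $\fg$ by left translation, and $T_{ao}B$ with the subspace $\Ad_a\fm$ of $\fg$. The geodesics of $G$ and $B$ are then $x\exp(tX)$ and $\exp(tY)z$, for $X\in\fg$ and $Y\in T_zB$. We write $X\sim Y$ when $X$ and $Y$ lie in the same adjoint orbit of $G$, and $\fz(X)$ for the centralizer of $X$ in $\fg$.

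For $A\in\fm$, parallel transport along $\exp(tA)$ in $G$ is $\Ad\exp(-tA/2)$, and along $\exp(tA)o$ in $B$ it is $\Ad\exp(tA)$. In parallel frames the Jacobi operators of these two geodesics are $-\frac14\ad_A^2$ on $\fg$ and $-\ad_A^2$ on $\fm$.

Every vector of $\fm$ lies in a maximal abelian subspace $\fa\subset\fm$, and $\exp\fa$ is a torus. If $\fl_0$ is the centralizer of $\fa$ in $\fl$, there are orthogonal decompositions
$$\fg=\fa\oplus\fl_0\oplus\bigoplus_{\beta>0}\fg_\beta,\qquad
\fm=\fa\oplus\bigoplus_{\beta>0}\fm_\beta,\qquad
\fg_\beta=\fm_\beta\oplus J\fm_\beta,$$
indexed by the positive restricted roots. Here $J$ is an orthogonal complex structure on $\fg_\beta$ which commutes with $\ad\fl_0$, we have $J\fm_\beta\subset\fl$, and $\ad_A=\beta(A)J$ on $\fg_\beta$ for $A\in\fa$. Put $m_\beta=\dim\fm_\beta$.

A vector $A\in\fa$ is {\it regular} if no root vanishes on it. Its stabilizer in $G$ is then the connected group with Lie algebra $\fa\oplus\fl_0$. The regular vectors of $\fm$ form the connected dense set swept out by an open Weyl chamber under $\Ad L$.

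Suppose that $\alpha$ and $2\alpha$ are both roots, and choose $A\in\fa$ orthogonal to $\ker\alpha$ with $\alpha(A)=1$. Then
$$\fm'=\R A\oplus\fm_\alpha\oplus\fm_{2\alpha}$$
is the Lie triple system of $\mathbb{CP}^k$ or $\mathbb{HP}^k$ with $k\ge2$, or of the Cayley plane. Accordingly $m_{2\alpha}=1$, 3 or 7, and always $m_\alpha\ge2$. Vectors of equal length in $\fm'$ lie in the same adjoint orbit. In the isotropy group of this projective space, the stabilizer of $A$ acts on $\fm_\alpha\oplus\fm_{2\alpha}$ as $U(k-1)$ on $\mathbb C^{k-1}\oplus\R$, as $Sp(k-1)Sp(1)$ on $\mathbb H^{k-1}\oplus\R^3$, or as $Spin(7)$ on $\R^8\oplus\R^7$. So for nonzero $y_1\in\fm_\alpha$ and $y_2\in\fm_{2\alpha}$,
\begin{equation}\label{kostant}
\{([U,y_1],[U,y_2]):U\in\fl_0\}=y_1^\perp\oplus y_2^\perp\subset\fm_\alpha\oplus\fm_{2\alpha}.
\end{equation}
This is the double transitivity theorem of Kostant [1969].

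\head{The Key Lemma.}

The homotopy class of $f$ enters only through the following statement.

\result{Key Lemma.}{For every $x\in G$ and every $Y\in T_{f(x)}B$, there is a vector $X\sim Y$ such that $f(x\exp tX)=\exp(tY)f(x)$ for all real $t$.}

\head{Plan of the proof.}

We first assume the Key Lemma and proceed in four steps.

\noindent{\bf Step 1.} The map $f$ is a Riemannian submersion.

\noindent{\bf Step 2.} Its horizontal lifts preserve triple brackets.

\noindent{\bf Step 3.} After composing $f$ with an isometry, they extend to automorphisms of $\fg$.

\noindent{\bf Step 4.} The horizontal distribution is left or right invariant, and $f$ is isometric to $q$.

We then prove the Key Lemma by Morse theory.

\head{Step 1. The map $f$ is a Riemannian submersion.}

By the Key Lemma, $f$ maps each closed ball onto the closed ball of the same radius about the image of its center. Berestovskii and Guijarro [2000] proved that a map with this property between complete Riemannian manifolds is a Riemannian submersion of class $C^{1,1}$. We only need that it is $C^1$.

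Let $\lambda_x=df_x^*\colon T_{f(x)}B\to\fg$ be the horizontal lift. It is a linear isometric embedding which depends continuously on $x$. The vector $X$ of the Key Lemma satisfies $df(X)=Y$ and $|X|=|Y|$, so it is $\lambda_xY$. Thus
\begin{equation}\label{lift}
f(x\exp\lambda_xY)=\exp(Y)f(x)
\end{equation}
and
\begin{equation}\label{orbit}
\lambda_xY\sim Y.
\end{equation}

The involution $\theta$ of $\fg$ which is $+1$ on $\fl$ and $-1$ on $\fm$ is an isometric automorphism. Its orbits on the simple factors split $G$ and $B$ into Riemannian products $\prod G_i$ and $\prod B_i$. By (\ref{orbit}), $\lambda_x$ takes $TB_i$ into $\fg_i$, so its adjoint $df$ takes $\fg_i$ into $TB_i$. Hence $f$ is a product of maps $G_i\to B_i$, each of which satisfies our hypotheses.

We may therefore assume that $B$ is irreducible. Then either $G$ is simple, or $G=S\times S$ with $S$ simple and $\theta$ exchanging the factors. In both cases the restricted root system is irreducible and every automorphism of $G$ is an isometry.

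We record what (\ref{lift}) says about Jacobi fields. Suppose that $f(e)=o$ and that $\lambda_e$ is the identity on $\fa$. Fix $A\in\fa$, and let
$$\Lambda_t=\Ad\exp(tA/2)\circ\lambda_{\exp tA}\circ\Ad\exp(tA)\colon\ \fm\to\fg$$
be the horizontal lift along $\exp(tA)$, written in parallel frames. Let $F_\tau$ and $\bar F_\tau$ be the operators on $\fg$ and $\fm$ given by
$$F_\tau=\frac{\sin(\tau\beta(A)/2)}{\beta(A)/2}\ \text{ on }\fg_\beta,\qquad
\bar F_\tau=\frac{\sin(\tau\beta(A))}{\beta(A)}\ \text{ on }\fm_\beta,$$
and by multiplication by $\tau$ on the kernel of $\ad_A$.

\result{Lemma E.}{Let $f\colon G\to B$ be any $C^1$ Riemannian submersion which satisfies {\rm(\ref{lift})} and is normalized as above. Then each $\Lambda_t$ is the identity on $\fa$, and for all $s$ and $\tau$,
$$\Lambda_{s+\tau}^*\,F_\tau\,\Lambda_s=\bar F_\tau .$$}

\noindent{\it Proof.} By (\ref{lift}), $f(\exp A')=\exp(A')o$ for all $A'\in\fa$. So along the torus $\exp\fa$ the differential of $f$ is the identity on $\fa$. As it preserves the lengths of these vectors, they are horizontal, which is the first claim.

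For the second, take $Y\in\fm$ and consider the geodesics which leave $\exp(sA)$ with velocities $\Lambda_s(A+\varepsilon Y)$ in the parallel frame. By (\ref{lift}), $f$ maps them to the geodesics of $B$ with velocities $A+\varepsilon Y$. Differentiating at $\varepsilon=0$, we find that $df=\Lambda_{s+\tau}^*$ takes the Jacobi field $F_\tau\Lambda_sY$ to the Jacobi field $\bar F_\tau Y$. \hfill$\square$

\head{Step 2. The horizontal lifts preserve triple brackets.}

We begin with the linear algebra contained in (\ref{orbit}). If $2\alpha$ is not a root, its root spaces are understood to be zero.

\result{Lemma F.}{Let $\lambda\colon\fm\to\fg$ be a linear map with $\lambda Y\sim Y$ for all $Y$, and let $\fa\subset\fm$ be maximal abelian.

{\rm(a)} After composition with an inner automorphism, $\lambda$ is the identity on $\fa$.

{\rm(b)} Suppose that $\lambda$ is the identity on $\fa$, and let $\alpha$ be a positive root such that $\alpha/2$ is not a root. Then $W=\lambda(\fm_\alpha\oplus\fm_{2\alpha})$ is the direct sum of a subspace of $\fg_\alpha$ of dimension $m_\alpha$ and a subspace of $\fg_{2\alpha}$ of dimension $m_{2\alpha}$.}

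\noindent{\it Proof.} The map $\lambda$ preserves lengths. The normal space at $A$ to the adjoint orbit of $A$ is $\fz(A)$. So the distance from $A+sY$ to this orbit is $|s|\,|Y_{\fz(A)}|+O(s^2)$, where the subscript denotes orthogonal projection. This distance does not change when $A+sY$ is replaced by $\lambda A+s\lambda Y$. Therefore, for all $A,Y\in\fm$,
\begin{equation}\label{cent}
|Y_{\fz(A)}|=|(\lambda Y)_{\fz(\lambda A)}|.
\end{equation}
In particular, $\lambda$ takes commuting vectors to commuting vectors.

(a) Choose a regular $A\in\fa$, and arrange that $\lambda A=A$. For $A'\in\fa$ and small $s$, the points $A+sA'$ and $A+s\lambda A'$ lie on one orbit and in a small normal slice at $A$. By the slice theorem they differ by an element of the stabilizer of $A$. That group fixes $\fa$ pointwise, so $\lambda A'=A'$.

(b) By (\ref{cent}), $W$ commutes with $\ker\alpha$ and is orthogonal to $\fa\oplus\fl_0$. Hence $W\subset\fg_\alpha\oplus\fg_{2\alpha}$, and we are done unless $2\alpha$ is a root.

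If it is, let $W_1$ and $W_2$ be the projections of $W$ to $\fg_\alpha$ and $\fg_{2\alpha}$. Since $\dim W=m_\alpha+m_{2\alpha}$, it is enough to prove that $\dim W_1\le m_\alpha$ and $\dim W_2\le m_{2\alpha}$.

Take $A\perp\ker\alpha$ with $\alpha(A)=1$. The sphere of radius $|A|$ in $\lambda\fm'=\R A\oplus W$ lies in the adjoint orbit of $A$. Let $Y=Y_1+Y_2\in W$ have length $|A|$, where $Y_j\in\fg_{j\alpha}$, and put $Z=JY_1+\frac12JY_2$, so that $[Z,A]=Y$. The curves
$$\cos s\,A+\sin s\,Y\qquad\text{and}\qquad\Ad(\exp sZ)A$$
lie in the orbit and have the same initial velocity. Their initial accelerations $-A$ and $[Z,Y]$ therefore have the same normal component, and so $[Z,Y]\perp\fl_0$. Writing $Y_j=y_j+Jz_j$ with $y_j,z_j\in\fm_{j\alpha}$, we get
$$0=\ip{[U,Z]}{Y}=2\ip{[U,y_1]}{z_1}+\ip{[U,y_2]}{z_2}\qquad\text{for all }U\in\fl_0.$$
By (\ref{kostant}), $y_j$ and $z_j$ are linearly dependent, for $j=1$ and $j=2$.

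Thus $W_j$ is a linear space of $m_{j\alpha}\times2$ matrices of rank at most one. The nonzero members of such a space share a kernel or share an image, so $\dim W_j\le\max(m_{j\alpha},2)$. This is what we need, unless $m_{2\alpha}=1$ and $W_2=\fg_{2\alpha}$.

We rule out that last case. There $\fm'$ generates a subalgebra $\mathfrak{su}(k+1)$, in which $\R A\oplus\fg_{2\alpha}$ is the upper left block $\mathfrak{su}(2)$ and $\fg_\alpha$ consists of the off-diagonal blocks. The adjoint orbit of $A$ meets a Cartan subalgebra of $\fg$ in a finite set, so it meets $\mathfrak{su}(k+1)$ in finitely many $SU(k+1)$-orbits. The sphere in $\lambda\fm'$ is connected, and hence lies in the $SU(k+1)$-orbit of $A$. So every matrix
$$\begin{pmatrix}C&D\\-D^*&0\end{pmatrix}\in\lambda\fm',\qquad C\in\mathfrak{su}(2),$$
has rank at most two. If $C\ne0$, then $C$ is invertible with inverse proportional to $C$, and the vanishing of the Schur complement gives $D^*CD=0$. This also holds when $C=0$.

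Since $\dim W>\dim W_1$, there is a nonzero $A'\in W\cap\fg_{2\alpha}$. Adding $A$ or $A'$ to the matrix above shows that $D^*AD=D^*A'D=0$ as well. Because $W_2=\fg_{2\alpha}$, the three vectors $A,A',C$ span $\mathfrak{su}(2)$ for a dense set of matrices in $\lambda\fm'$. For these, $D^*\mathfrak{su}(2)D=0$, which forces $D=0$. Hence $W\subset\fg_{2\alpha}$, which is absurd since $\dim W\ge3$. \hfill$\square$

\medskip
We return to $f$. Translate so that any given point of $G$ becomes $e$, with $f(e)=o$, and choose any maximal abelian $\fa\subset\fm$. By Lemma F(a), after composing $f$ with a conjugation we may assume that $\lambda_e$ is the identity on $\fa$.

\result{Claim.}{$\lambda_e\fm_\beta\subset\fg_\beta$ for every positive root $\beta$.}

\noindent{\it Proof of claim.} By Lemma F(b), we need only consider a pair of roots $\alpha$ and $2\alpha$. Take $A\in\fa$ with $\alpha(A)=1$ and form the maps $\Lambda_t$. Lemma F(b) applies to each of them, and splits $V=\fm_\alpha\oplus\fm_{2\alpha}$ orthogonally as
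$$V=V_1(t)\oplus V_2(t),\qquad V_j(t)=\Lambda_t^{-1}(\fg_{j\alpha})=\Lambda_t^*(\fg_{j\alpha}),\qquad\dim V_j(t)=m_{j\alpha}.$$
Lemma E shows that $\bar F_\tau V_j(s)\subset V_j(s+\tau)$. On $V$, the operator $-\bar F_{-\pi/2}\bar F_{\pi/2}$ is the projection onto $\fm_\alpha$. This projection therefore preserves $V_j(s)$, and then so does every $\bar F_\tau$. As $\bar F_\tau$ is invertible for small $\tau\ne0$, the spaces $V_j=V_j(t)$ do not depend on $t$.

Choose an orthonormal basis of $V_1$ consisting of $m_\alpha-r$ vectors of $\fm_\alpha$ and $r$ vectors of $\fm_{2\alpha}$. For two basis vectors $Y$ and $Y'$, Lemma E and continuity give
$$\ip{\Lambda_{s+\tau}Y'}{\Lambda_sY}=
\begin{cases}
0&\text{if }Y\ne Y',\\
\cos(\tau/2)&\text{if }Y=Y'\in\fm_\alpha,\\
\frac12\cos(\tau/2)+\frac12\cos(3\tau/2)&\text{if }Y=Y'\in\fm_{2\alpha}.
\end{cases}$$
So the curves $t\mapsto\Lambda_tY$ span mutually orthogonal subspaces of $\fg_\alpha$. The dimension of each is the rank of its Gram kernel, which is 2 in the second case and 4 in the third. Hence $2(m_\alpha-r)+4r\le2m_\alpha$, and $r=0$. Thus $V_1=\fm_\alpha$ and $V_2=\fm_{2\alpha}$. \hfill$\square$

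\medskip
The claim says that $\lambda=\lambda_e$ satisfies
$$[\lambda A,[\lambda A,\lambda Y]]=\lambda[A,[A,Y]]$$
for $A\in\fa$ and $Y\in\fm$. This identity is not affected by the conjugation we made, and $\fa$ was arbitrary, so it holds for all $A\in\fm$. By polarization $\lambda$ preserves $T(X,Y,Z)=[X,[Y,Z]]+[Y,[X,Z]]$. The Jacobi identity gives $T(X,Y,Z)-T(X,Z,Y)=3[X,[Y,Z]]$. So $\lambda_e$, and likewise every $\lambda_x$, preserves triple brackets.

\head{Step 3. The horizontal lifts extend to automorphisms.}

With $z=f(x)$ we have $\fg=T_zB\oplus[T_zB,T_zB]$. Extend $\lambda_x$ to a map $\sigma_x\colon\fg\to\fg$ by
$$\sigma_x\textstyle\sum[X_i,Y_i]=\sum[\lambda_xX_i,\lambda_xY_i].$$
To see that this is well defined, suppose that $\sum[X_i,Y_i]=0$, and call the right side $U$. By Step 2, $U$ commutes with the image of $\lambda_x$, so $|U|^2=\sum\ip{[U,\lambda_xX_i]}{\lambda_xY_i}=0$.

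By its definition and Step 2, $\sigma_x$ respects brackets with elements of $T_zB$. These generate $\fg$, so $\sigma_x$ is a homomorphism. It depends continuously on $x$. The set of $x$ for which it is an automorphism is open, and is closed because $\operatorname{Aut}\fg$ is compact. So it is enough to examine $x=e$, with $f(e)=o$.

If $G$ is simple, the nonzero homomorphism $\sigma_e$ is an automorphism.

If $\fg=\mathfrak s\oplus\mathfrak s$, both components of $\sigma_e=(\sigma',\sigma'')$ are nonzero by (\ref{orbit}). Each is therefore the projection to one factor, followed by an automorphism of $\mathfrak s$. If they use different factors, $\sigma_e$ is an automorphism. If not, replace $f(x_1,x_2)$ by $f(x_1,x_2^{-1})$. This changes the sign of the second component of $\lambda_e$, and so replaces $\sigma''$ by $\sigma''\theta$, which uses the other factor.

The new map may no longer be homotopic to $q$ or satisfy (\ref{orbit}). But composition with a standard isometry keeps (\ref{lift}) and the conclusion of Step 2. From now on we use only (\ref{lift}) and the fact that every $\lambda_x$ extends to an automorphism. Both properties survive composition with translations and automorphisms. They also survive the inversion of $G$, because $-1$ on $T_zB$ extends to an automorphism.

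\head{Step 4. The horizontal distribution is left or right invariant.}

Let $\mathcal H_x\subset\fg$ be the image of $\lambda_x$. Choose $\varepsilon>0$ so that $|\beta(A)|<\pi/2$ for all roots $\beta$ and all $A\in\fa$ with $|A|<\varepsilon$. Let $\mathcal U$ be the set of pairs $(x,X)$ with $X=\lambda_xY$, where $Y\in T_{f(x)}B$ is regular and $|Y|<\varepsilon$. It is a bundle over $G$ with connected fibre, and so is connected.

We will show that each pair in $\mathcal U$ satisfies exactly one of the conditions
$$\text{(L)}\quad\mathcal H_{x\exp X}=\mathcal H_x,\qquad\qquad
\text{(R)}\quad\mathcal H_{x\exp X}=\Ad\exp(-X)\,\mathcal H_x.$$

Composing $f$ with left translations and an automorphism, we may assume that $x=e$, that $f(e)=o$, and that $\lambda_e$ is the inclusion of $\fm$. Then $X=A$ lies in some $\fa$, and we order the roots so that $\beta(A)>0$ for $\beta>0$.

The maps $\Lambda_t$ extend to a continuous path of automorphisms which starts at the identity and fixes $\fa$ pointwise. These automorphisms are inner and come from the stabilizer of $A$. Hence
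$$\Lambda_t=\Ad(\exp(\psi_t)\,l_t)|_{\fm},$$
with continuous paths $\psi_t\in\fa$ and $l_t\in\exp\fl_0$, and with $\psi_0=0$.

For a unit vector $Y\in\fm_\beta$, the vector $\Lambda_tY$ lies in $\fg_\beta$, and its component in $\fm$ has length $|\cos\beta(\psi_t)|$. By Lemma E with $s=t$ and $\tau=-t$, that component is $\cos(t\beta(A)/2)\,Y$. This cosine is positive for $0\le t\le1$, so by continuity
$$|\beta(\psi_1)|=\beta(A)/2\qquad\text{for all }\beta>0.$$
If $\beta$ and $\beta'$ are adjacent simple roots, then $\beta+\beta'$ is a root, and this equation for all three shows that $\beta(\psi_1)$ and $\beta'(\psi_1)$ have the same sign. The Dynkin diagram is connected, so $\psi_1=\pm A/2$. Since
$$\mathcal H_{\exp A}=\Ad\exp(\psi_1-A/2)\,\fm,$$
the two signs give (L) and (R). These exclude one another because $0<\beta(A)<\pi$.

Both conditions are closed, so one of them holds throughout $\mathcal U$. Condition (R) is condition (L) with tangent spaces identified by right translation. Replacing $f(x)$ by $f(x^{-1})$ if necessary, we may assume (L). By continuity it then holds for all $X\in\mathcal H_x$ with $|X|<\varepsilon$.

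Normalize once more, so that $f(e)=o$ and $\lambda_e$ is the inclusion. The set of $x$ with $\mathcal H_x=\fm$ contains $e$, and is stable under right multiplication by $\exp X$ for small $X\in\fm$. These elements generate $G$, so $\mathcal H_x=\fm$ everywhere. Thus $f$ is constant on the cosets $xL$. By (\ref{lift}) it agrees with $q$ on $\exp\fm$, which meets every coset. So $f=q$.

All our normalizations amount to composition with standard isometries. Only the Key Lemma remains to be proved.

\head{Proof of the Key Lemma: the path space.}

After translations, $x=e$ and $f(e)=o$. Since $B$ is simply connected, $f$ is homotopic to $q$ through maps which take $e$ to $o$.

The set of $Y\in\fm$ for which the conclusion holds is closed and invariant under scaling. As each $\exp\fa$ is a torus, it suffices to treat a regular $Y\in\fa$ with $\exp Y=e$. Order the roots so that $\beta(Y)=2\pi n_\beta$ with positive integers $n_\beta$ for $\beta>0$, and put
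$$d=2\sum_{\beta>0}m_\beta n_\beta.$$

The geodesic $\gamma(t)=\exp(tY)o$ closes up at $t=1$. Each root $\beta$ contributes a conjugate point of multiplicity $m_\beta$ whenever $t\beta(Y)\in\pi\Z$, so there are $d$ conjugate points in $(0,1]$. Choose $\delta>0$ with $\delta\beta(Y)<\pi$ for all $\beta$, and regard $\gamma$ as a geodesic on $[0,1+\delta]$. It has index $d$.

Its end point $z=\exp(\delta Y)o$ is not conjugate to $o$ along any geodesic. Indeed, for $A\in\fa$ the $L$-orbit of $\exp(A)o$ has dimension $\sum m_\beta$, summed over the roots with $\beta(A)\notin\pi\Z$. The orbit of $z$ has the largest possible dimension, and the orbit of a conjugate point does not.

Let $P$ be the Hilbert manifold of $H^1$ paths $[0,1+\delta]\to B$ from $o$ to $z$. The energy $E$ is a Morse function on $P$ (Palais [1963]). Put $a=E(\gamma)$ and $P^a=\{E\le a\}$. Bott and Samelson [1958] proved that for such end points in a compact symmetric space, the energy is a perfect Morse function mod 2. That is, all the maps from the homology of sublevel sets to that of $P$ are injective, and in particular
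\begin{equation}\label{perfect}
H_*(P^a;\Z_2)\to H_*(P;\Z_2)\quad\text{is injective.}
\end{equation}

\head{Proof of the Key Lemma: a cycle of loops in $G$.}

Choose a common multiple $k$ of the $n_\beta$, so large that $|Y|/k$ is less than the injectivity radius of $B$, and put $t_i=i/k$. Let $\Gamma$ be the set of continuous loops $c\colon[0,1]\to G$ of the form
$$c(t)=\exp(tX_i)\ \text{ for }t_i\le t\le t_{i+1},\qquad X_0,\dots,X_{k-1}\sim Y.$$
This is a Bott--Samelson cycle. Its members are broken geodesic loops at $e$ of speed $|Y|$.

The vector $X_0$ ranges over the orbit of $Y$. Given $X_{i-1}$, the vector $X_i$ ranges over the orbit of $X_{i-1}$ under the centralizer of $\exp(t_iX_{i-1})$. So $\Gamma$ is an iterated fibre bundle, and a closed manifold. The $i$-th fibre, for $0\le i<k$, has dimension $\sum2m_\beta$, summed over the roots with $t_in_\beta\in\Z$. Each $\beta$ is counted $n_\beta$ times, and therefore
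$$\dim\Gamma=d.$$

Define two maps $q_\#,f_\#\colon\Gamma\to P$. On $[0,1]$, the path $q_\#c$ is $q\circ c$, and $f_\#c$ is the geodesic polygon through the points $f(c(t_i))$ at the times $t_i$. On $[1,1+\delta]$ both follow $\gamma$. The map $q_\#$ is smooth and $f_\#$ is continuous. All these paths have speed at most $|Y|$, so they lie in $P^a$.

The homotopy from $q$ to $f$ makes $q_\#$ and $f_\#$ homotopic as maps to the space of continuous paths, and hence as maps to $P$. By (\ref{perfect}),
\begin{equation}\label{same}
f_\#[\Gamma]=q_\#[\Gamma]\quad\text{in }H_d(P^a;\Z_2).
\end{equation}

\result{Claim.}{The class $q_\#[\Gamma]$ has nonzero image in $H_d(P^a,P^a-\{\gamma\};\Z_2)$.}

\noindent{\it Proof of claim.} A loop of speed $|Y|$ which projects to $\gamma$ is horizontal for $q$. So $c_0(t)=\exp(tY)$ is the only point of $\Gamma$ which $q_\#$ takes to $\gamma$.

Next, $q_\#$ is an immersion at $c_0$. A tangent vector to $\Gamma$ there is given by vectors $\dot X_i\in[\fg,Y]=\bigoplus\fg_\beta$. Its variation field $v(t)\in\fg$ is continuous, vanishes at $t=0$, and satisfies
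$$v'+[Y,v]=\dot X_i\qquad\text{on }[t_i,t_{i+1}].$$
Suppose that $dq(v)=0$, that is, $v(t)\in\fl$ for all $t$. Then $v'$ and $[Y,v]$ are the components of $\dot X_i$ in $\fl$ and $\fm$. The first fact gives $v'\in\bigoplus\fg_\beta$, and differentiating the second gives $[Y,v']=0$. As $Y$ is regular, $v'=0$. Hence $v=0$ and all the $\dot X_i$ vanish.

By the Morse lemma, $P$ has coordinates $(\xi,\eta)$ centered at $\gamma$, with $\xi\in\R^d$, in which $E=a-|\xi|^2+|\eta|^2$. On $P^a$ we have $|\eta|\le|\xi|$. This has two consequences. First, by excision $\xi$ induces a map
$$H_d(P^a,P^a-\{\gamma\};\Z_2)\to H_d(\R^d,\R^d-\{0\};\Z_2).$$
Second, $\xi\circ q_\#$ is still an immersion at $c_0$, and so a local diffeomorphism. The displayed map therefore takes the image of $q_\#[\Gamma]$ to the generator. \hfill$\square$

\medskip
By (\ref{same}) and the claim, the image of $f_\#$ must contain $\gamma$. Say $f_\#c=\gamma$. On each interval $[t_i,t_{i+1}]$, the path $f\circ c$ has speed at most $|Y|$ and has the same end points as $\gamma$, which is the unique shortest path between them. Hence $f\circ c=\gamma$ on $[0,1]$.

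Finally, $c$ has the same speed as the geodesic $\gamma$, and $f$ does not increase distances. So $c$ is locally minimizing and has no corners. Thus $c(t)=\exp(tX)$ with $X\sim Y$, and by periodicity $f(\exp tX)=\exp(tY)o$ for all $t$. This proves the Key Lemma.

\parthead{PART III. PROOF OF THEOREM B IN GENERAL.}

\head{From $G/L$ up to $G/K$.}

Compose $f$ with the projection $G\to G/H$, and lift the result, together with its homotopy, to the covering space $G/K_0$, where $K_0$ is the identity component of $K$. This does not increase the Lipschitz constant. So we may assume that $H$ is trivial and that $K\subset L$.

Let $\pi\colon G/K\to B$ be the natural Riemannian submersion. By Part II, $\pi f=q\,\Psi$ for a standard isometry $\Psi$. Put $g=f\,\Psi^{-1}$, so that $\Lip g\le1$ and $\pi g=q$.

Fix $x\in G$ and write $g(x)=xlK$ with $l\in L$. For $Y\in\fm$, the Lipschitz path $g(x\exp tY)$ has speed at most $|Y|$, and covers the path $x\exp(tY)L$, whose speed is exactly $|Y|$. It is therefore horizontal for $\pi$ almost everywhere, and so is the horizontal lift which starts at $xlK$. Since $\Ad_l^{-1}Y\in\fm$, that lift is $x\exp(tY)lK$.

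In other words, the map $x\mapsto x^{-1}g(x)$ is invariant under right multiplication by $\exp\fm$. This set generates $G$, so the map is constant. Hence $f(x)=\Psi(x)lK$ for a single $l$, and $x\mapsto\Psi(x)l$ is a standard isometry. Theorem B is proved.

\head{The examples.}

Suppose that $G$ is simple and $K$ is connected. Then we have shown that
$$f(xH)=a\,\sigma(x)^{\pm1}K$$
for some $a\in G$ and some automorphism $\sigma$. If the exponent is $-1$, then $\sigma(H)$ acts trivially on $G/K$, so $H$ is central and inversion is an isometry of $G/H$. Thus, up to isometries, $f(xH)=\sigma(x)K$, and necessarily $\sigma(H)\subset K$.

If $\sigma(H)=kHk^{-1}$ for some $k\in K$, then $x\mapsto k^{-1}\sigma(x)k$ induces an isometry of $G/H$, and $f$ is isometric to the projection. This is automatic when $H$ is the intersection of $K$ with the center of $G$, and when $H=[K,K]$. With $G$ a spin group, the first case gives $SO(n+1)\to S^n$, and the second gives $V_2\R^n\to G_2\R^n$ for $n\ge5$. The group $Spin(4)$ is not simple, but all its standard isometries descend to $SO(4)$, so the conclusion holds there too.

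In the other examples of the Introduction, $H$ is trivial. The isotropy groups of $S^{2n-1}$ and $S^{4n-1}$ lie in those of the corresponding projective spaces. The centralizer of a nontrivial torus in a simple group commutes with an element whose adjoint action has order two. And the multiplication of a group $S$ is isometric, up to scale, to the projection of $S\times S$ onto its quotient by the diagonal.

\parthead{PART IV. PROOF OF THEOREM C.}

\head{Plan of the proof.}

Suppose that $t_j\to0$, and that $f_j\colon M_{t_j}\to N$ are homotopic to $p$, have Lipschitz constant at most 1, and are not of the form $\varphi p$ with $\varphi$ an isometry. We first arrange that the $f_j$ converge to $p$, with errors orthogonal to the Killing fields of $N$. We then show that the normalized errors converge to a nonzero Killing field. All norms and integrals refer to the original metric $M=M_1$.

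\head{Step 1. Convergence to $p$.}

For $t_j\le1$ the maps $f_j$ are 1-Lipschitz on $M$, so a subsequence converges uniformly. The fibres are connected and their diameters in $M_{t_j}$ tend to zero. Hence the limit has the form $\varphi p$, with $\Lip\varphi\le1$.

This limit is homotopic to $p$. By the homotopy lifting property it equals $p\,\Phi$ with $\Phi$ homotopic to the identity, and so it is onto. A surjective 1-Lipschitz map of a compact metric space to itself is an isometry. Thus $\varphi$ is an isometry.

Choose isometries $\varphi_j$ of $N$ which minimize $\int_Md(f_j,\varphi_jp)^2$. Then $\varphi_j\to\varphi$, and after replacing $f_j$ by $\varphi_j^{-1}f_j$ we have $f_j\to p$ uniformly. Write
$$f_j(x)=\exp_{p(x)}u_j(x),$$
where the $u_j$ are nonzero Lipschitz sections of $p^*TN$ which tend uniformly to zero. The choice of $\varphi_j$ gives
\begin{equation}\label{orth}
\int_M\ip{u_j}{\xi\circ p}=0\qquad\text{for every Killing field $\xi$ on $N$.}
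\end{equation}

\head{Step 2. Two inequalities.}

We drop the index $j$, and write $C$ for constants independent of it. For $w\in T_xM$, the vector $df(w)$ is the end value of the Jacobi field along $\exp(su)$, $0\le s\le1$, with initial data $dp(w)$ and $\nabla_wu$. So in a parallel frame, almost everywhere,
$$df(w)=\bigl(I+O(|u|^2)\bigr)dp(w)+\bigl(I+O(|u|^2)\bigr)\nabla_wu.$$
Let $j$ be large. For vertical $w$ we get $|df(w)|^2\ge\frac12|\nabla_wu|^2$. For a horizontal unit vector $w$, the bound $|df(w)|\le1$ gives $|\nabla_wu|\le3$, and then
$$|df(w)|^2=1+2\ip{dp(w)}{\nabla_wu}+|\nabla_wu|^2+O(|u|^2).$$
In particular, for such $w$,
\begin{equation}\label{first}
\ip{dp(w)}{\nabla_wu}\le C|u|^2.
\end{equation}

On $M_t$, the differential $df$ has rank at most $n=\dim N$ and operator norm at most 1. So the sum of the squares of its singular values is at most $n$. With a horizontal orthonormal basis $e_1,\dots,e_n$, this gives
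$$2\sum\ip{dp(e_i)}{\nabla_{e_i}u}+|\nabla^{\rm hor}u|^2+\frac1{2t^2}|\nabla^{\rm ver}u|^2\le C|u|^2.$$
Because the fibres are minimal, the sum on the left is the divergence of the horizontal lift of $u$. It integrates to zero, and we are left with
\begin{equation}\label{second}
\int_M|\nabla^{\rm hor}u|^2+\frac1{2t^2}\int_M|\nabla^{\rm ver}u|^2\le C\int_M|u|^2.
\end{equation}

\head{Step 3. The limit is a Killing field.}

Put $v_j=u_j/\|u_j\|_{L^2}$. By (\ref{second}), a subsequence converges weakly in $H^1$ and strongly in $L^2$ to a section $v$ with $\|v\|_{L^2}=1$ and $\nabla^{\rm ver}v=0$. As the fibres are connected, $v=\xi\circ p$ for a nonzero $H^1$ vector field $\xi$ on $N$.

Divide (\ref{first}) by $\|u_j\|_{L^2}$. The right side becomes $C|u_j||v_j|$, which tends to zero in $L^2$. Hence the symmetric part of $\nabla\xi$ is negative semidefinite almost everywhere. Its trace, $\operatorname{div}\xi$, has integral zero, so it vanishes. Thus $\xi$ is a Killing field, smooth by elliptic regularity. But then (\ref{orth}) gives $\int|\xi\circ p|^2=0$ in the limit. This contradiction proves Theorem C.

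\medskip
\noindent{\bf Comment.} Minimality of the fibres cannot be omitted. On the torus $\R^2/2\pi\Z^2$, declare $\partial_x+\sin y\,\partial_y$ and $t^{-1}\partial_y$ to be orthonormal. Then $p=x$ is a Riemannian submersion onto the circle, with fibres of length $2\pi t$. The homotopic map $f=x+\varepsilon\cos y$ has
$$|df|^2=(1-\varepsilon\sin^2y)^2+\varepsilon^2t^{-2}\sin^2y.$$
For each $t$ and all small $\varepsilon>0$, this is at most 1, and is less than 1 wherever $\sin y\ne0$. The mechanism is that of the example in Wen [2014].

\parthead{PART V. PROOF OF THEOREM D.}

Let $p\colon G_t\to G/K$ be the projection, and let $\fk$ be the Lie algebra of $K$. The metric of $G_t$ is left invariant, with
$$|X|_t^2=t^2|X_{\fk}|^2+|X_{\fk^\perp}|^2.$$
By Theorem A, $p$ is a minimizer for every $t$. Uniqueness for $t=1$ is Theorem B.

\head{Short fibres.}

Let $t<1$, and let $f$ be a minimizer on $G_t$. It is also 1-Lipschitz on $G_1$, so by Theorem B it is a Riemannian submersion there. If $X$ is horizontal for $f$ in $G_1$, then
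$$|X|_1=|df(X)|\le|X|_t,$$
which forces $X\in\fk^\perp$. Counting dimensions, $f$ and $p$ have the same horizontal spaces, and so the same vertical spaces. Since $K$ is connected, $f=\varphi p$. The map $\varphi$ is onto and 1-Lipschitz, and hence an isometry of $G/K$.

\head{Long fibres.}

Let $t>1$. The Lie algebra of a symmetric subgroup contains no nonzero ideal of $\fg$, so there is an element $b\in G$ with $\Ad_b\fk\ne\fk$. The map $f(x)=xbK$ is homotopic to $p$, and
$$|df(X)|\le|X|_1\le|X|_t,$$
so $f$ is a minimizer on $G_t$. Equality holds throughout only for $X\in\fk^\perp\cap\Ad_b\fk^\perp$, a space of dimension less than that of $G/K$. So $f$ is not a Riemannian submersion on $G_t$, and cannot be isometric to $p$. Theorem D is proved.

\parthead{REFERENCES}

\begin{description}
\item[1931] H.~Hopf, {\it \"Uber die Abbildungen der dreidimensionalen Sph\"are auf die Kugelfl\"ache}, Math.\ Ann.\ {\bf104}, 637--665.

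\item[1958] R.~Bott and H.~Samelson, {\it Applications of the theory of Morse to symmetric spaces}, Amer.\ J.\ Math.\ {\bf80}, 964--1029.

\item[1963] R.~Palais, {\it Morse theory on Hilbert manifolds}, Topology {\bf2}, 299--340.

\item[1969] B.~Kostant, {\it On the existence and irreducibility of certain series of representations}, Bull.\ Amer.\ Math.\ Soc.\ {\bf75}, 627--642.

\item[1969] M.~Shub, {\it Endomorphisms of compact differentiable manifolds}, Amer.\ J.\ Math.\ {\bf91}, 175--199.

\item[1978] M.~Gromov, {\it Homotopical effects of dilatation}, J.\ Diff.\ Geom.\ {\bf13}, 303--310.

\item[1978] S.~Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York.

\item[1986] A.~Ranjan, {\it Riemannian submersions of compact simple Lie groups with connected totally geodesic fibres}, Math.\ Z.\ {\bf191}, 239--246.

\item[1986] B.~White, {\it Infima of energy functionals in homotopy classes of mappings}, J.\ Diff.\ Geom.\ {\bf23}, 127--142.

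\item[2000] V.~Berestovskii and L.~Guijarro, {\it A metric characterization of Riemannian submersions}, Ann.\ Global Anal.\ Geom.\ {\bf18}, 577--588.

\item[2007] A.~Arutyunov, {\it Covering mappings in metric spaces and fixed points}, Doklady Math.\ {\bf76}, 665--668.

\item[2012] M.~Kerin and K.~Shankar, {\it Riemannian submersions from simple, compact Lie groups}, M\"unster J.\ Math.\ {\bf5}; arXiv:0910.4344.

\item[2013] D.~DeTurck, H.~Gluck and P.~Storm, {\it Lipschitz minimality of Hopf fibrations and Hopf vector fields}, Algebr.\ Geom.\ Topol.\ {\bf13}, 1369--1412; arXiv:1009.5439.

\item[2014] H.~Wen, {\it Lipschitz minimality of the multiplication maps of unit complex, quaternion and octonion numbers}, Algebr.\ Geom.\ Topol.\ {\bf14}, 407--420.

\item[2017] L.~Speran\c ca, {\it Totally geodesic Riemannian foliations on compact Lie groups}, arXiv:1703.09577.

\item[2026] G.~Wang and M.~Zhang, {\it The sharp curl-Sobolev inequality}, arXiv:2607.23827.
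\end{description}

\end{document}
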